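\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{bench}{Benchmark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{\bf Rent dissipation in majority auctions with two bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bidders compete in $n$ simultaneous all-pay auctions, and a prize goes to the one who wins a majority of them. Szentes and Rosenthal solved this game for three objects, and equilibrium payoffs with five or more objects have remained unknown. I show that when no bid may exceed twice the bidder's average bid, every equilibrium gives exactly the payoffs of a single all-pay auction, for every odd $n$. Without this limit, an explicit strategy determines the value of the associated General Lotto game up to a factor of $n/(n-1)$, and bidders with equal values spend at least a fraction $(\sqrt n-1)/(\sqrt n+1)$ of the prize in every equilibrium. Similar bounds hold for unequal quotas and weights. I do not determine the exact payoffs of the unrestricted auction.
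\end{abstract}

\section{Introduction}

Many contests are decided by a majority of smaller contests. Parties compete for districts to control a legislature, lobbies compete for votes to pass a bill, and an attacker must disable enough components to bring down a system. In each case, resources are spent whether or not the spender prevails, and a local victory is worthless unless it belongs to a winning set.

The basic model of this situation is the all-pay majority auction. Szentes and Rosenthal (2003a) solved it for two bidders and three objects, where an equilibrium strategy is supported on the surface of a tetrahedron. Szentes and Rosenthal (2003b) allowed more objects but required sufficiently many bidders. For two bidders and a simple majority of five or more objects, I know of no result that gives an equilibrium or its payoffs; see Kovenock and Roberson (2012) for a survey. The difficulty is that the probability of winning depends on the whole joint distribution of the opponent's bids. It is not even clear that competition exhausts the prize. The textbook argument says that the lowest bid never wins, but majority comparisons are cyclic, and the cheapest vector of bids may defeat more expensive ones.

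In this paper, I study equilibrium payoffs without computing equilibrium strategies.

\paragraph{Results}
Call a vector of bids \emph{dispersed} if none of its entries exceeds twice their average. The three-object equilibrium uses only dispersed vectors, as do the classical equilibria of the Colonel Blotto game with equal budgets and identical battlefields.

Are rents fully dissipated? Theorem \ref{thm:exact} shows that they are, for every odd $n$, when bids must be dispersed. With values $v_1\geq v_2$, every equilibrium gives the bidders $v_1-v_2$ and $0$. Hence, payoffs and expected spending do not depend on the number of objects.

What happens without the restriction? Theorem \ref{thm:bounds} gives explicit bounds for every $n$ and every equilibrium. They converge to the same payoffs at rate $n^{-1/2}$.

How far are unrestricted equilibria from being dispersed? Theorem \ref{thm:structure} shows that, with equal values, expected spending above $2/(n-1)$ times the bidder's total is at most a fraction $1/(2n-2)$ of the prize. It also shows that every equilibrium strategy is singular, so no solution can be described by a joint density.

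These results fall short of a complete solution. I do not construct an exact equilibrium for $n\geq5$, and I do not prove that the restriction can be dropped from Theorem \ref{thm:exact}.

\paragraph{Contributions}
To my knowledge, these are the first results on payoffs in the two-bidder all-pay majority auction that cover every odd number of objects. The exact result rests on a deviation that merges two equilibrium bids, which replaces the argument about the lowest bid. The bounds rest on an identity for a sum of independent Bernoulli trials at the point where it crosses the quota. I prove that identity by the leave-one-out argument used for the multiple testing procedure of Benjamini and Hochberg (1995); Storey, Taylor, and Siegmund (2004) give a martingale version of that argument.

\section{Main ideas}

Suppose that both bidders value the prize at 1. Write $|x|$ for the sum of the entries of $x$, and write $x\vee y$ and $x\wedge y$ for the entrywise maximum and minimum.

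\subsection{Merging two equilibrium bids}

Let $u$ be the payoff in a symmetric equilibrium. An equilibrium bid $x$ defeats a set of opposing bids that has probability $u+|x|$. If $y$ is another equilibrium bid, then $x\vee y$ defeats everything that either of them defeats, and it costs $|x|+|y|-|x\wedge y|$. Since this deviation is not profitable, the bids defeated by \emph{both} $x$ and $y$ must have probability at least $u+|x\wedge y|$.

Now let $x$ be the cheapest equilibrium bid, and draw $y$ from the bids that $x$ defeats. These bids defeat one another half of the time, however cyclic the majority relation may be. Therefore,
\[
\tfrac12(u+|x|)\geq u+\E|x\wedge y|.
\]
If $x$ and $y$ are dispersed and the entries of $y$ are shuffled, then $\E|x\wedge y|\geq\frac12|x|$. This leaves no room for a positive $u$.

\subsection{The scale at which a majority is lost}

Suppose the opponent draws a scale $B$ and then bids independently and uniformly on $[0,B]$. Given $B$, the number of objects won by $x$ is a sum of Bernoulli trials with unequal success probabilities, and its tail has no convenient form. It is easier to fix the uniform draws and let $B$ grow. The bid $x$ then loses objects one at a time, and it loses its majority at some critical scale. At that moment it still holds exactly $(n-1)/2$ objects. For each object, the product of the critical scale and the indicator of still holding the object has expectation at most the bid on it. Adding these inequalities bounds the probability of winning by a linear function of $|x|$.

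\section{The model}

There are $n=2m+1$ objects, with $m\geq1$. Bidders $i\in\{1,2\}$ simultaneously choose vectors from a set $X\subseteq\R^n_+$ and pay all their bids. Each object goes to the higher bidder, and ties are broken by independent fair coins. The bidder who wins at least $m+1$ objects receives a prize worth $v_i$ to her, where $v_1\geq v_2>0$.

Let $w(x,y)$ be the probability that $x$ wins the prize against $y$, so $w(x,y)+w(y,x)=1$. For a mixed strategy $\mu$, let $W_\mu(x)=\int w(x,y)\,d\mu(y)$. Bidder $i$'s payoff from $x$ against $\mu$ is $v_iW_\mu(x)-|x|$.

\paragraph{Strategy sets}
The \emph{unrestricted auction} has $X=\R^n_+$. The \emph{dispersed auction} has $X=D$, where
\[
D=\{x\in\R^n_+ : \max_j x_j\leq 2|x|/n\}.
\]
Both sets are closed cones that are invariant under permutations of the objects. Both are closed under $x\mapsto x+\eta\one$ for $\eta>0$ and under $(x,y)\mapsto x\vee y$. For $D$, the last property holds because $|x\vee y|\geq\max\{|x|,|y|\}$.

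\paragraph{Equilibrium concept}
An equilibrium is a Nash equilibrium in mixed strategies. I denote bidder $i$'s equilibrium payoff by $u_i$ and her expected spending by $a_i$.

\paragraph{Guarantees}
For $\gamma\geq1$, a bidder has a \emph{$\gamma$-guarantee} if, for every $t>0$, she has a mixed strategy with expected spending $\gamma t/2$ against which every $y\in X$ wins with probability at most $|y|/t$. With one object, bidding uniformly on $[0,t]$ is a $1$-guarantee.

\subsection{Benchmarks}

\begin{bench}[One object]\label{bench:one}
In the standard all-pay auction (Hillman and Riley, 1989; Baye, Kovenock, and de Vries, 1996),
\[
u_1=v_1-v_2,\qquad u_2=0,\qquad a_1=\frac{v_2}{2},\qquad a_2=\frac{v_2^2}{2v_1}.
\]
\end{bench}

\begin{bench}[Three objects]\label{bench:three}
Let $v_1=v_2=1$. In the equilibrium of Szentes and Rosenthal (2003a), each bidder draws $s$ uniformly from the surface of the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and bids $x_j=s_j^2/2$.
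\end{bench}

Every point of this tetrahedron satisfies $s_1\leq s_2+s_3$. Hence $x_1\leq2(x_2+x_3)$, and likewise for the other entries. The three-object equilibrium is therefore carried by $D$, and it touches the boundary of $D$.

\section{Main results}

I begin with the exact result and then remove the restriction on bids. All proofs are in the appendix.

\begin{theo}\label{thm:exact}
For every odd $n\geq3$, the dispersed auction has an equilibrium, and every equilibrium has the payoffs and expected spending of Benchmark \ref{bench:one}. The same is true of the unrestricted auction for every $n$ at which the unrestricted auction with equal values has an equilibrium strategy carried by $D$.
\end{theo}

Thus, cycles in the majority relation do not by themselves protect rents. If bidders with equal values earn a positive payoff in some equilibrium of the unrestricted auction, then every equilibrium strategy must sometimes bid more than twice its average on an object.

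\begin{theo}\label{thm:bounds}
Let $\gamma=n/(n-1)$ and $\varepsilon=\sqrt{\gamma^2-1}=\sqrt{2n-1}/(n-1)$. Consider the unrestricted auction.
\begin{enumerate}[(a)]
\item Draw $B$ uniformly from $[0,t/m]$ and then bid independently and uniformly on $[0,B]$ for each object. These strategies form a $\gamma$-guarantee.
\item An equilibrium exists, and every equilibrium satisfies
\[
|u_1-(v_1-\gamma v_2)|\leq\varepsilon v_2,\qquad 0\leq u_2\leq\varepsilon v_2.
\]
If $v_1>v_2$, then also $u_2\leq\varepsilon^2v_2^2/(2(v_1-v_2))$.
\item If $v_1=v_2=v$, then every equilibrium satisfies
\[
a_1+a_2\geq\frac{\sqrt n-1}{\sqrt n+1}\,v.
\]
\end{enumerate}
\end{theo}

With equal values $v$, the strategy in part (a) with $t=v$ is an approximate equilibrium. Against itself it earns $-v/(2n-2)$, and no deviation earns more than 0.

The next result describes the exact equilibria.

\begin{theo}\label{thm:structure}
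Let $\mu$ be either bidder's strategy in an equilibrium of the unrestricted auction with $v_1=v_2=v$. Then:
\begin{enumerate}[(a)]
\item $\displaystyle\int\sum_j\Big(y_j-\frac{2|y|}{n-1}\Big)_+d\mu(y)\leq\frac{v}{2(n-1)}$.
\item $\mu$ is singular with respect to Lebesgue measure on $\R^n$.
\end{enumerate}
\end{theo}

\subsection{Budgets in place of costs}

In the majoritarian General Lotto game, bids are free, but the bidders' expected totals cannot exceed budgets $a$ and $b$, with $0<a\leq b$. Each bidder maximizes the probability of winning the prize. With one object, the poorer bidder wins with probability $a/(2b)$ (Bell and Cover, 1980; Hart, 2008).

\begin{cor}\label{cor:lotto}
With dispersed bids, the value of the game to the poorer bidder is exactly $a/(2b)$. With unrestricted bids, she can secure at least $\frac{n-1}{n}\cdot\frac{a}{2b}$, and her opponent can hold her to at most $\frac{n}{n-1}\cdot\frac{a}{2b}$.
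\end{cor}

\subsection{Other quotas and unequal weights}

The bounds extend to two variants of the unrestricted auction. In the first, $n$ is any integer, an attacker wins the prize if she wins at least $q$ objects, where $2\leq q\leq(n+1)/2$, and a defender wins it otherwise. In the second, objects have positive weights $\omega_j<1/2$ that sum to 1, no set has weight exactly $1/2$, and the prize requires weight above $1/2$.

\begin{cor}\label{cor:rules}
Part (b) of Theorem \ref{thm:bounds} holds with $\varepsilon=\sqrt{\gamma^2-1}$ in the following cases.
\begin{enumerate}[(a)]
\item Under quota $q$, with $\gamma=(2q-1)/(2q-2)$, after the attacker's value, spending, and payoff are multiplied by $n/(2q-1)$ and the bidders are ordered by the resulting values.
\item Under weighted majority, with $\gamma=1/(1-2\max_j\omega_j)$.
\end{enumerate}
\end{cor}

Needing only $q$ objects is therefore approximately equivalent to a cost advantage of $n/(2q-1)$. The accuracy of this approximation depends on $q$ but not on $n$.

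\section{Related literature and directions for future work}

Besides Szentes and Rosenthal (2003a,b), the closest work is Ewerhart (2022), who finds a fractal equilibrium with three objects. Boyer, Konrad, and Roberson (2017) characterize equilibrium with a continuum of voters, where the share of votes won is deterministic. The strategy in Theorem \ref{thm:bounds} is a finite counterpart of the uniform allocations in that model and in the Blotto literature (Gross and Wagner, 1950; Roberson, 2006). What is new here is the guarantee it provides for each finite $n$. Kovenock and Roberson (2018) solve the attack and defense problem in which one target suffices, the case $q=1$ that Corollary \ref{cor:rules} omits. Ka\'zmierowski and Dziubi\'nski (2024) give a method for computing optimal strategies when resources are discrete.

Another literature decides each battle by a lottery. Klumpp and Polborn (2006) study majority contests of this kind, and Kuang and Lu (2026) characterize equilibrium for every number of battles when the lottery exponent is at most one. Lottery noise can sustain positive rents. The merging argument does not apply to those models, because it needs the set of opposing bids that a given bid defeats to be deterministic.

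The main question left open is whether the unrestricted auction also has the payoffs of Benchmark \ref{bench:one} for every $n$. I conjecture that it does. Dispersion is used only in Lemma \ref{lem:overlap}, and that lemma fails for vectors that concentrate their cost on a few objects.

\appendix

\section{Preliminaries}

Existence follows from Monteiro and Page (2007), who build on Reny (1999). Their result states that a game with compact strategy sets, bounded measurable payoffs, and an upper semicontinuous sum of payoffs has a mixed equilibrium if it is \emph{uniformly payoff secure}. This means that for each player, strategy $x$, and $\delta>0$, there is a strategy $\bar x$ with the following property: every opposing $y$ has a neighborhood on which $\bar x$ earns at least the payoff of $x$ against $y$, less $\delta$.

\begin{lem}\label{lem:exist}
An equilibrium exists in both auctions and in both variants of Corollary \ref{cor:rules}.
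\end{lem}
\begin{proof}
Divide bidder $i$'s payoff by $v_i$ and restrict her to $|x|\leq2v_i$. The excluded bids are dominated by 0. The payoffs now sum to $1-|x|/v_1-|y|/v_2$, which is continuous.

If $|x|>v_i$, take $\bar x=0$. Otherwise take $\bar x=x+\eta\one$ with $\eta=\min\{\delta,1\}v_i/n$. If every entry of $y'$ is less than $\eta$ away from the corresponding entry of $y$, then $\bar x$ outbids $y'$ on every object with $x_j\geq y_j$. Hence the game is uniformly payoff secure.
\end{proof}

\begin{lem}\label{lem:zerosum}
Let $v_1=v_2=1$, and let $\mu$ be either bidder's equilibrium strategy. Put $u=\frac12-\int|y|\,d\mu(y)$. Then
\begin{equation}\label{opt}
W_\mu(x)\leq u+|x|\quad\text{for all }x\in X,
\end{equation}
with equality for $\mu$-almost every $x$.
\end{lem}
\begin{proof}
Expected spending is finite in equilibrium, since bidding 0 earns at least 0. Let $g(x,y)=w(x,y)-\frac12-|x|+|y|$. The bidders' payoffs differ from $g$ and $-g$ by terms that depend only on the opponent's bid, so an equilibrium is a saddle point of $g$. Since $g$ is antisymmetric, its value is 0, and each equilibrium strategy satisfies $\int g(x,y)\,d\mu(y)\leq0$ for all $x$. This is \eqref{opt}. Both sides of \eqref{opt} integrate to $\frac12$ under $\mu$, which gives the equality.
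\end{proof}

The following lemma turns guarantees into payoffs. It uses only that exactly one bidder receives the prize.

\begin{lem}\label{lem:payoffs}
Suppose both bidders have a $\gamma$-guarantee, and let $\rho=v_2/v_1\leq1$. In any equilibrium, write $u_1=v_1-sv_2$ and $u_2=dv_2$. Then $d\geq0$ and
\begin{equation}\label{ellipse}
(s-\gamma)^2+d^2+2d(\gamma/\rho-1)\leq\gamma^2-1.
\end{equation}
If $\gamma=1$, payoffs and expected spending are those of Benchmark \ref{bench:one}. If $v_1=v_2=v$, then $a_1+a_2\geq(\sqrt\gamma-\sqrt{\gamma-1})^2v$.
\end{lem}
\begin{proof}
Bidding 0 shows that $d\geq0$. Let $k$ be the opponent of bidder $i$. Deviating to the guarantee gives $u_i\geq v_i(1-a_k/t)-\gamma t/2$ for all $t>0$. Optimizing over $t$ yields $0\leq v_i-u_i\leq\sqrt{2\gamma v_ia_k}$. Therefore,
\begin{equation}\label{spend}
\frac{a_2}{v_2}\geq\frac{\rho s^2}{2\gamma},\qquad\frac{a_1}{v_1}\geq\frac{\rho(1-d)^2}{2\gamma}.
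\end{equation}
The winning probabilities $(u_i+a_i)/v_i$ sum to 1, so
\begin{equation}\label{account}
\frac{a_1}{v_1}+\frac{a_2}{v_2}=\rho s-d.
\end{equation}
Combining \eqref{spend} and \eqref{account} gives $s^2-2\gamma s+(1-d)^2+2\gamma d/\rho\leq0$, which is \eqref{ellipse}.

If $\gamma=1$, every term on the left of \eqref{ellipse} is nonnegative, so $s=1$ and $d=0$. Then \eqref{account} forces equality in both parts of \eqref{spend}.

If $\rho=1$, let $A=(a_1+a_2)/v=s-d$. Since $s+(1-d)=1+A$, \eqref{spend} gives $A\geq(1+A)^2/(4\gamma)$. The smaller root of this quadratic is $(\sqrt\gamma-\sqrt{\gamma-1})^2$.
\end{proof}

\section{Proofs}

\subsection{Dispersed bids}

\begin{lem}\label{lem:overlap}
If $x,y\in D$ and $\pi$ is a uniformly random permutation of the objects, then $\E|x\wedge\pi y|\geq\frac12\min\{|x|,|y|\}$.
\end{lem}
\begin{proof}
We may assume that $M=2\max\{|x|,|y|\}/n$ is positive. All entries of both vectors are at most $M$, so $\min\{x_j,y_k\}\geq x_jy_k/M$. Hence
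\[
\E|x\wedge\pi y|=\frac1n\sum_{j,k}\min\{x_j,y_k\}\geq\frac{|x||y|}{nM}=\frac12\min\{|x|,|y|\}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:merge}
Let $X$ be $D$ or $\R^n_+$, and let $\mu$ and $u$ be as in Lemma \ref{lem:zerosum}. If $\mu(D)=1$, then $u=0$.
\end{lem}
\begin{proof}
Averaging $\mu$ over permutations of the objects preserves \eqref{opt}, expected spending, and the property $\mu(D)=1$. So assume that $\mu$ is invariant under permutations. Let $E$ be the set of $x\in D$ at which \eqref{opt} holds with equality. This set is invariant under permutations, and $\mu(E)=1$ by integrating \eqref{opt}. Let $c=\inf_{x\in E}|x|$. Taking $x=0$ in \eqref{opt} gives $u\geq0$. Suppose that $u>0$.

\emph{Step 1: ties.} Let $V(x)$ be the set of $z$ such that $x_j\geq z_j$ for at least $m+1$ objects. For each $\eta>0$, the bid $x+\eta\one$ surely defeats every $z\in V(x)$. Applying \eqref{opt} to this bid and letting $\eta\to0$ gives
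\begin{equation}\label{victims}
\mu(V(x))\leq u+|x|\quad\text{for all }x\in X.
\end{equation}
We also have $w(x,z)\leq\one\{z\in V(x)\}$ for every $z$. Therefore, if $x\in E$, then \eqref{victims} is an equality and $w(x,z)=\one\{z\in V(x)\}$ for $\mu$-almost every $z$.

\emph{Step 2: merging.} Let $x,y\in E$. Then $x\vee y\in X$ and $V(x)\cup V(y)\subseteq V(x\vee y)$. By Step 1,
\begin{equation}\label{common}
\mu(V(x)\cap V(y))\geq(u+|x|)+(u+|y|)-(u+|x\vee y|)=u+|x\wedge y|.
\end{equation}

\emph{Step 3: averaging.} Fix $x\in E$, so that $\mu(V(x))=u+|x|>0$. Draw $y$ and $z$ independently from $\mu$ conditioned on $V(x)$, and draw a uniform permutation $\pi$ independently of both. Almost surely $\pi y\in E$, so Step 1 gives
\[
\E\,\mu(V(x)\cap V(\pi y))=(u+|x|)\,\E\,w(\pi y,z).
\]
Now $w(\pi y,z)=w(y,\pi^{-1}z)=1-w(\pi^{-1}z,y)$, and the pair $(\pi^{-1}z,y)$ has the same distribution as $(\pi y,z)$. Hence $\E\,w(\pi y,z)=\frac12$. By \eqref{common} and Lemma \ref{lem:overlap},
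\[
\tfrac12(u+|x|)\geq u+\E|x\wedge\pi y|\geq u+\tfrac12c.
\]
Thus $u\leq|x|-c$ for every $x\in E$. Taking the infimum over $E$ gives $u\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Equilibria exist by Lemma \ref{lem:exist}. Let $\mu$ be an equilibrium strategy for $v_1=v_2=1$ with $\mu(D)=1$. Such a strategy exists automatically in the dispersed auction, and by hypothesis (after rescaling) in the second statement. By Lemma \ref{lem:merge}, its expected spending is $\frac12$ and $W_\mu(x)\leq|x|$ for all $x\in X$. Multiplying all its bids by $t$ gives a $1$-guarantee. Lemma \ref{lem:payoffs} completes the proof.
\end{proof}

\subsection{Unrestricted bids}

The next lemma is stated for a general rule so that it also covers Corollary \ref{cor:rules}. Let $\mathcal W$ be a family of sets of objects that is closed under taking supersets and contains no set with fewer than two elements. Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. For $z\in\R^n_+$, put $R_j=z_j/U_j$ and define the critical scale
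\[
\beta(z)=\sup\{b\geq0:\{j:R_j>b\}\in\mathcal W\},
\]
where the supremum of the empty set is 0.

\begin{lem}\label{lem:scale}
For every object $j$, we have $\E\big[\max\{\beta,z_j\}\,\one\{R_j>\beta\}\big]=z_j$.
\end{lem}
\begin{proof}
Both sides vanish if $z_j=0$, so let $z_j>0$. Let $\beta_j$ be the critical scale obtained by replacing $R_j$ with $+\infty$. It is finite because $\{j\}\notin\mathcal W$, it is independent of $R_j$, and $\beta_j\geq\beta$.

Suppose $R_j>\beta$. For $b\in(\beta,R_j)$, the replacement does not change the set $\{k:R_k>b\}$, which is not in $\mathcal W$. For larger $b$, the modified set is only smaller. Hence $\beta_j=\beta$. Conversely, $R_j>\beta_j$ implies $R_j>\beta$. So the events $\{R_j>\beta\}$ and $\{R_j>\beta_j\}$ coincide, and $\beta=\beta_j$ on them.

Since $\Pr(R_j>b)=z_j/\max\{b,z_j\}$ for all $b\geq0$, conditioning on $\beta_j$ gives the result.
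\end{proof}

Let $\mathcal W$ consist of the sets with at least $q\geq2$ elements. The positive $R_j$ are almost surely distinct, so exactly $q-1$ of them exceed $\beta$ whenever $\beta>0$. Moreover, $z_j>\beta$ implies $R_j>\beta$. Summing Lemma \ref{lem:scale} over $j$ therefore gives
\begin{equation}\label{identity}
(q-1)\,\E\beta(z)+\E\sum_j(z_j-\beta(z))_+=|z|.
\end{equation}
Suppose the opponent bids $(BU_1,\dots,BU_n)$, where $B$ is independent of the $U_j$ and uniform on $[0,L]$. Ties have probability 0, and almost surely $z$ wins at least $q$ objects if and only if $B<\beta(z)$. Hence
\begin{equation}\label{linear}
\Pr(z\text{ wins at least }q\text{ objects})\leq\frac{\E\beta(z)}{L}\leq\frac{|z|}{(q-1)L}.
\end{equation}
The opponent's expected spending is $nL/4$.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Take $q=m+1$ and $L=t/m$. The bound in \eqref{linear} is $|z|/t$, and expected spending is $nt/(4m)=\gamma t/2$. This proves (a).

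Existence in (b) is Lemma \ref{lem:exist}. The three terms on the left of \eqref{ellipse} are nonnegative, so each is at most $\varepsilon^2$. These are the three bounds in (b), where the last one uses $\gamma/\rho-1\geq(v_1-v_2)/v_2$.

Part (c) follows from Lemma \ref{lem:payoffs}, since
\[
(\sqrt\gamma-\sqrt{\gamma-1})^2=\frac{(\sqrt n-1)^2}{n-1}=\frac{\sqrt n-1}{\sqrt n+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Rescale so that $v=1$, and let $\bar c=\int|y|\,d\mu(y)$.

(a) Let $\sigma$ be the strategy of Theorem \ref{thm:bounds}(a) with $t=1$, and let $e(y)=\E\sum_j(y_j-\beta(y))_+$. By \eqref{identity} and the first inequality in \eqref{linear}, $W_\sigma(y)\leq|y|-e(y)$. Integrating \eqref{opt} against $\sigma$ gives
\[
1-\bar c+\int e\,d\mu\leq1-\int W_\sigma\,d\mu=\int W_\mu\,d\sigma\leq\frac12-\bar c+\frac\gamma2.
\]
Hence $\int e\,d\mu\leq(\gamma-1)/2=1/(2n-2)$. By \eqref{identity}, $\E\beta(y)\leq|y|/m$. Jensen's inequality then gives $e(y)\geq\sum_j(y_j-|y|/m)_+$, which proves the claim.

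(b) Let $f$ be the multilinear extension of the majority function on $\{0,1\}^n$. The coefficient of the product of all $n$ variables in $f$ is $\kappa=(-1)^m\binom{2m}{m}\neq0$. We have
\[
w(x,y)=f\big(\xi(x_1,y_1),\dots,\xi(x_n,y_n)\big),\qquad\xi(a,b)=\one\{a>b\}+\tfrac12\one\{a=b\}.
\]
The alternating sum of $W_\mu$ over the vertices of a box $\prod_j[l_j,h_j]$ therefore equals
\[
\kappa\int\prod_j\big(\xi(h_j,y_j)-\xi(l_j,y_j)\big)\,d\mu(y).
\]
The integrand is nonnegative and equals 1 in the interior of the box. If \eqref{opt} holds with equality at every vertex, the alternating sum is 0, and so the interior has $\mu$-measure 0.

Suppose $\mu$ has a nonzero absolutely continuous part. Let $F$ be the set on which the density of that part is positive and \eqref{opt} holds with equality. By Lemma \ref{lem:zerosum}, $F$ has positive Lebesgue measure, so it has a density point $x^0$ with positive entries. Draw $l_j$ uniformly from $[x^0_j-2\eta,x^0_j-\eta]$ and $h_j$ uniformly from $[x^0_j+\eta,x^0_j+2\eta]$, all independently. As $\eta\to0$, each vertex lies in $F$ with probability approaching 1. For small $\eta$, some such box therefore has all its vertices in $F$. Its interior contains the open cube of side $2\eta$ centered at $x^0$, which meets $F$ in a set of positive Lebesgue measure and so has positive $\mu$-measure. This is a contradiction.
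\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lotto}]
Suppose both bidders have a $\gamma$-guarantee. The richer bidder can afford $t=2b/\gamma$, which holds her opponent to $\gamma a/(2b)$. The poorer bidder can use $t=2b$ with probability $a/(\gamma b)$ and bid 0 otherwise. This costs $a$ and wins with probability at least $a/(2\gamma b)$. Take $\gamma=1$ for dispersed bids and $\gamma=n/(n-1)$ for unrestricted bids.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rules}]
By Lemmas \ref{lem:exist} and \ref{lem:payoffs}, it is enough to give each bidder a $\gamma$-guarantee.

(a) Let $\lambda=n/(2q-1)$, and measure the attacker's spending on $x$ as $\lambda|x|$. Choose $L$ so that $t=\lambda(q-1)L$. The defender bids $BU_j$ on every object. By \eqref{linear}, an attack $x$ succeeds with probability at most $\lambda|x|/t$.

The attacker draws a uniformly random set $T$ of $2q-1$ objects, bids $BU_j$ on each of them, and bids 0 elsewhere. To receive the prize, the defender must win at least $q$ objects in $T$. Applying \eqref{linear} within $T$ and averaging over $T$ shows that a defense $y$ succeeds with probability at most $|y|/(\lambda(q-1)L)=|y|/t$. In the new units, each bidder spends $nL/4=\gamma t/2$.

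(b) Bid $\omega_jBU_j$ on object $j$, at an expected total cost of $L/4$. Given an opposing bid $x$, apply Lemma \ref{lem:scale} to $z_j=x_j/\omega_j$, with $\mathcal W$ the family of sets of weight above $1/2$. If $\beta>0$, then almost surely $\{j:R_j>\beta\}$ becomes winning when one object is added. Its weight thus exceeds $h=\frac12-\max_j\omega_j$. Multiplying the identities in Lemma \ref{lem:scale} by $\omega_j$ and summing gives $h\,\E\beta\leq|x|$. So $x$ wins with probability at most $|x|/(hL)$. With $t=hL$, expected spending is $t/(4h)=\gamma t/2$.
\end{proof}

\end{document}
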